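\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cinf}{\mathbb{C}_{\infty}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{A short proof of mixing for the Taylor shift\\ on Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M\"uller and Thelen gave a geometric condition on a domain $\om$ under which
the Taylor shift is topologically mixing on $A^p(\om)$ for all
$1\le p<\infty$. We give a short proof of their theorem, including the
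rational approximation result behind it. The only non-elementary tool is the
classical uniqueness theorem of Luzin and Privalov.
\end{abstract}

\section{Introduction}

Let $\om\ne\Cinf$ be an open set in the extended plane $\Cinf$ with
$0\in\om$. We assume throughout that $\om$ is bounded in $\C$ or contains
$\infty$, and that $1\le p<\infty$. As usual, $H(\om)$ consists of the
holomorphic functions on $\om$, required to vanish at $\infty$ if
$\infty\in\om$. With $m_2$ the normalized spherical measure, the Bergman space
$A^p(\om)$ is the Banach space of those $f\in H(\om)$ for which
\[
\|f\|_p:=\Big(\int_\om|f|^p\,dm_2\Big)^{1/p}<\infty .
\]
The Taylor shift is the bounded operator on $A^p(\om)$ given by
\[
(Tf)(z):=\frac{f(z)-f(0)}{z}\quad(z\ne0),\qquad (Tf)(0):=f'(0).
\]
Thus $(T^nf)(0)$ is the $n$-th Taylor coefficient of $f$ at $0$. We put
\[
\om^*:=1/(\Cinf\setminus\om),\qquad \gamma(\alpha)(z):=\frac1{1-\alpha z}.
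\]
The set $\om^*$ is compact in $\C$, and our assumption on $\om$ means that
$0\notin\partial\om^*$. If $\alpha$ is an interior point of $\om^*$, then
$\gamma(\alpha)\in A^p(\om)$ and $T\gamma(\alpha)=\alpha\gamma(\alpha)$. We
write $\D$ for the unit disc, $m$ for normalized arc length on the unit circle
$\T$, and $\lambda_2$ for planar Lebesgue measure.

An operator $T$ is \textit{topologically mixing} if, given nonempty open sets
$U$ and $W$, we have $T^n(U)\cap W\ne\emptyset$ for all large $n$. It is
\textit{frequently hypercyclic} if some orbit visits every nonempty open set
along a set of times of positive lower density (see \cite{GEP}). On $H(\om)$,
the Taylor shift is mixing exactly when all components of $\om^*$ meet $\T$
(\cite{BMM}). On $A^p(\om)$, mixing was proved by Beise and M\"uller \cite{BM}
for a class of Carath\'eodory domains which omit an arc of $\T$. M\"uller and
Thelen \cite[Theorem 3.1]{MT} extended this to domains for which each component
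of $\om^*$ is the closure of a simply connected domain and contains a
rectifiable Jordan curve meeting $\T$ in positive length. Their result is
Theorem \ref{main} below.

The difficulty is to show that Cauchy integrals over $\om^*\cap\T$ are dense in
$A^p(\om)$. In \cite{MT}, the Cauchy transform of an annihilating functional is
placed in a Dirichlet space by singular integral estimates, and then in a
Hardy--Smirnov class. Its boundary values are identified at cone points, and
harmonic measure and the local F.\ and M.\ Riesz theorem enter. The proof is
completed by Hedberg's theorem on rational approximation in the mean
\cite{Hed}, which is also the basis of the examples in \cite{BFM}, and by a
separation of singularities if $\infty\in\om$.

We keep the duality argument, but need only two simple facts about the Cauchy
transform of a function $g$. First, if the transform has zeros on the circles
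of radii $\eps$ and $2\eps$ about each point of a set, then it is $O(\eps)$ in
the mean on that set. This follows from partial fractions and H\"older's
inequality, and it replaces Hedberg's theorem. Second, at the boundary of a
domain on which $g$ vanishes, absolute convergence of the transform already
implies the existence of an angular limit. This is dominated convergence, and
it makes the Luzin--Privalov theorem applicable without placing the transform
in any function space.

Both facts are proved in Section 2. In Section 3 we deduce the theorem of
M\"uller and Thelen. The same argument shows that $T$ is mixing for all $p$
if $\om$ is the complement of an arc of $\T$, which was left open for $p\ge2$
in \cite[Remark 3.2]{MT}.

\section{Cauchy transforms and mean approximation}

Let $q\in(1,\infty]$ be the exponent conjugate to $p$. The letter $C$ stands
for constants depending at most on $p$. For $g\in L^q(\C)=L^q(\C,\lambda_2)$
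with compact support, we consider the Cauchy transform
\[
(Vg)(\alpha):=\int\frac{g(w)}{w-\alpha}\,d\lambda_2(w).
\]
The integral converges absolutely for $\lambda_2$-almost all $\alpha$, and $Vg$
is holomorphic on every open set on which $g$ vanishes. We denote by $Z(g)$ the
set of all $\alpha$ at which the integral converges absolutely and has the
value $0$.

\begin{remark}\label{dual}
It is convenient to work in the plane of $\om^*$. For $f\in H(\om)$ let
\[
\tilde f(w):=f(1/w)/w .
\]
Then $f\mapsto\tilde f$ maps $H(\om)$ isomorphically onto
$H(\Cinf\setminus\om^*)$ and takes $\gamma(\alpha)$ to $1/(w-\alpha)$. We set
$\tilde f:=0$ on $\om^*$ and fix an open disc $\Delta\supset\om^*$. Since
inversion preserves $m_2$,
\[
\|f\|_p^p=\frac1\pi\int|\tilde f(w)|^p\,\frac{|w|^p}{(1+|w|^2)^2}\,d\lambda_2(w).
\]
Integrability can fail only near $\partial\om^*$, and there the weight is
bounded above and below. Hence $f\in A^p(\om)$ if and only if
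$\tilde f\in L^p(\Delta)$. The norms $\|f\|_p$ and
$\|\tilde f\|_{L^p(\Delta)}$ both control locally uniform convergence (by the
mean value property and the maximum principle) and are complete, so they are
equivalent by the closed graph theorem. Consequently, every
$\ell\in A^p(\om)'$ has the form
\begin{equation}\label{rep}
\ell(f)=\int\tilde f g\,d\lambda_2 ,\qquad
g\in L^q(\C),\quad g=0\text{ outside }\Delta\setminus\om^* .
\end{equation}
In particular, $\ell(\gamma(\alpha))=(Vg)(\alpha)$ for
$\alpha\in(\om^*)^\circ$.
\end{remark}

The following estimate is a relative of Hardy's inequality for domains with
thick complement (see \cite{Anc}, \cite{Lew}, and \cite{Haj}, \cite{KM} for
proofs by pointwise bounds). The kernel with three poles used in its proof is
familiar from the work of Ahlfors \cite{Ahl} and Bers \cite{Bers}.

\begin{lemma}\label{hardy}
Let $g\in L^q(\C)$ have compact support, let $\eps>0$ and let $N\subset\C$ be
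measurable. Suppose that, for almost every $x\in N$, each of the two circles
with centre $x$ and radii $\eps$ and $2\eps$ meets $Z(g)$. Then
\[
\|Vg\|_{L^q(N)}\le C\eps\,\|g\|_{L^q}.
\]
\end{lemma}

\begin{proof}
Replacing $g$ by $g(\eps\,\cdot)$, whose transform is
$\eps^{-1}(Vg)(\eps\,\cdot)$, we may assume that $\eps=1$. For almost every
$x\in N$ the integral $(Vg)(x)$ converges absolutely and there are
$a,b\in Z(g)$ with $|a-x|=1$ and $|b-x|=2$. Since $Vg$ vanishes at $a$ and $b$,
partial fractions give
\[
(Vg)(x)=(x-a)(x-b)\int\frac{g(w)\,d\lambda_2(w)}{(w-x)(w-a)(w-b)} .
\]
So $|(Vg)(x)|\le2\int|g|k\,d\lambda_2$, where
$k(w):=|(w-x)(w-a)(w-b)|^{-1}$. Put
\[
\sigma:=1-\frac1{4p},\qquad\tau:=1+\frac1{4q},\qquad\text{so that}\qquad
\frac\sigma q+\frac\tau p=1 .
\]
The mutual distances of $x,a,b$ lie between $1$ and $3$, and $1\le\tau<2$.
Therefore $\int k^\tau d\lambda_2\le C$. If $q=\infty$, then $\tau=1$ and we
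are done.

Let $q<\infty$. By the triangle inequality, $k(w)\le\kappa(|w-x|)$ with
$\kappa(r):=|r(r-1)(r-2)|^{-1}$. H\"older's inequality, applied to
$|g|k=|g|k^{\sigma/q}\cdot k^{\tau/p}$, yields
\[
|(Vg)(x)|^q\le C\int|g(w)|^q\,\kappa(|w-x|)^\sigma\,d\lambda_2(w).
\]
Here $a$ and $b$ no longer appear. As $2/3<\sigma<1$, we have
$\int_0^\infty\kappa(r)^\sigma r\,dr<\infty$, and integration over $x\in N$
finishes the proof.
\end{proof}

We can now prove the approximation theorem we need. It is a special case of
\cite[Corollary, p.~162]{Hed}. Cutting off near the boundary is again an idea
from \cite{Ahl} and \cite{Bers}.

\begin{thm}\label{rational}
If each component of $\om^*$ is the closure of a domain, then
$\{\gamma(\alpha):\alpha\in(\om^*)^\circ\}$ has dense span in $A^p(\om)$.
\end{thm}

\begin{proof}
Let $\ell$ as in \eqref{rep} annihilate these functions, so that
$(\om^*)^\circ\subset Z(g)$. We fix $f\in A^p(\om)$ and $\delta>0$. The
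components of $\om^*$ have interior points and can thus be listed as a finite
or infinite sequence $K_1,K_2,\dots$\,. Since $\tilde f=0$ on $K_j$, we can
choose $0<\eps_j<\diam(K_j)/4$ so small that
\[
N_j:=\{x:\dist(x,K_j)<\eps_j\}\subset\Delta
\qquad\text{and}\qquad\|\tilde f\|_{L^p(N_j)}<2^{-j}\delta .
\]
If $x\in N_j$, then a domain with closure $K_j$ contains a point at distance
less than $\eps_j$ from $x$ and a point at distance more than $2\eps_j$ from
$x$. Being connected, it meets both circles of Lemma \ref{hardy}. Hence
\begin{equation}\label{small}
\|Vg\|_{L^q(N_j)}\le C\eps_j\|g\|_{L^q}.
\end{equation}

Take smooth functions $\chi_j:\C\to[0,1]$ with $\chi_j=0$ near $K_j$,
$\chi_j=1$ outside $N_j$ and $|\dbar\chi_j|\le C/\eps_j$. By compactness, some
finite product $\chi:=\chi_1\cdots\chi_n$ vanishes near $\om^*$. It satisfies
\[
0\le1-\chi\le\sum_{j\le n}1_{N_j}\qquad\text{and}\qquad
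|\dbar\chi|\le C\sum_{j\le n}\eps_j^{-1}1_{N_j}.
\]
The function $\chi\tilde f$ is smooth in $\C$ and tends to $0$ at $\infty$, and
$\dbar(\chi\tilde f)=\tilde f\,\dbar\chi$ has compact support. So the
Cauchy--Pompeiu formula reads
\[
(\chi\tilde f)(w)=\frac1\pi\int\frac{(\tilde f\,\dbar\chi)(x)}{w-x}\,d\lambda_2(x).
\]
Multiplying by $g(w)$ and applying Fubini's theorem, we get
\[
\ell(f)=\int(1-\chi)\tilde fg\,d\lambda_2
+\frac1\pi\int\tilde f\,(\dbar\chi)\,Vg\,d\lambda_2 .
\]
Now H\"older's inequality and \eqref{small} give
\[
|\ell(f)|\le\sum_{j\le n}\|\tilde f\|_{L^p(N_j)}
\Big(\|g\|_{L^q}+\frac C{\eps_j}\|Vg\|_{L^q(N_j)}\Big)\le C\delta\,\|g\|_{L^q}.
\]
As $f$ and $\delta$ were arbitrary, $\ell=0$, and the Hahn--Banach theorem
applies.
\end{proof}

We turn to boundary values. The uniqueness theorem of Luzin and Privalov
(\cite{LP}, see also \cite[Chapter X, \S2]{Gol}) says the following.
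\begin{quote}
\textit{Let $h$ be holomorphic in the interior $G$ of a rectifiable Jordan
curve $\Gamma$. If $h$ has angular limit $0$ at every point of a subset of
$\Gamma$ of positive linear measure, then $h=0$.}
\end{quote}
Angular limits are taken at the points $\zeta$ where $\Gamma$ has a tangent,
that is, almost everywhere, through angles of opening less than $\pi$ about the
inner normal. Close to $\zeta$, the points $\alpha$ of such an angle satisfy
\begin{equation}\label{angle}
|\alpha-\zeta|\le M\dist(\alpha,\Gamma)
\end{equation}
for some constant $M$.

\begin{lemma}\label{unique}
Let $g\in L^q(\C)$ have compact support and vanish in the interior $G$ of a
rectifiable Jordan curve $\Gamma$. If $\Gamma\cap Z(g)$ has positive linear
measure, then $Vg=0$ in $G$.
\end{lemma}

\begin{proof}
Let $\zeta\in\Gamma\cap Z(g)$, and let $\alpha\in G$ tend to $\zeta$ subject to
\eqref{angle}. For $w\notin G$ we have $\dist(\alpha,\Gamma)\le|w-\alpha|$ and
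thus $|w-\zeta|\le(1+M)|w-\alpha|$. Hence
\[
\frac{|g(w)|}{|w-\alpha|}\le(1+M)\frac{|g(w)|}{|w-\zeta|}
\]
almost everywhere in $\C$. The right-hand side is integrable, so
$(Vg)(\alpha)\to(Vg)(\zeta)=0$ by dominated convergence. Now apply the
Luzin--Privalov theorem.
\end{proof}

\section{Topological dynamics of $T$}

This section contains the proof of the following result.

\begin{thm}[M\"uller and Thelen]\label{main}
Let $1\le p<\infty$, and let $\om\ne\Cinf$ be a domain with $0\in\om$ which is
bounded in $\C$ or contains $\infty$. Suppose that each component of $\om^*$ is
the closure of a domain and contains a rectifiable Jordan curve $\Gamma$ for
which $\Gamma\cap\T$ has positive linear measure. Then $T$ is topologically
mixing on $A^p(\om)$. If moreover $\D\subset\om$ and $p\ge2$, then $T$ is not
frequently hypercyclic.
\end{thm}

\begin{remark}
The curve $\Gamma$ may lie inside the domain in question or run along its
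boundary. In \cite{MT} this domain is assumed to be simply connected, which we
shall not use. There may be infinitely many components, with diameters tending
to $0$.
\end{remark}

As in \cite{BM} and \cite{MT}, we average the functions $\gamma(\zeta)$ over the
unit circle (for the use of such averages in linear dynamics see also
\cite{BG}). Let $E:=\om^*\cap\T$. For $\psi\in L^\infty(E,m)$ we define
$f_\psi\in H(\om)$ by
\[
f_\psi(z):=\int_E\frac{\psi(\zeta)}{1-\zeta z}\,dm(\zeta),
\qquad\text{that is,}\qquad
\tilde f_\psi(w)=\int_E\frac{\psi(\zeta)}{w-\zeta}\,dm(\zeta)\quad(w\notin\om^*).
\]
We abbreviate the function $\zeta\mapsto\zeta^n\psi(\zeta)$ to $\zeta^n\psi$.

\begin{lemma}\label{orbit}
For $\psi\in L^\infty(E,m)$ we have $f_\psi\in A^p(\om)$ and
$Tf_\psi=f_{\zeta\psi}$. Moreover, $f_{\zeta^n\psi}\to0$ in $A^p(\om)$ as
$n\to\pm\infty$.
\end{lemma}

\begin{proof}
The formula for $Tf_\psi$ is immediate. If $\theta\in[0,\pi]$ is the angle
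between $w\ne0$ and $\zeta\in\T$, then $|w-\zeta|$ is at least $||w|-1|$ and at
least $\theta/\pi$. Thus
\begin{equation}\label{Phi}
\Phi(w):=\int_\T\frac{dm(\zeta)}{|w-\zeta|}\le C\log\Big(2+\frac1{||w|-1|}\Big),
\qquad\text{so that}\quad\Phi\in L^p(\Delta).
\end{equation}
All the functions $\tilde f_{\zeta^n\psi}$ are dominated by
$\|\psi\|_\infty\Phi$. They tend to $0$ pointwise as $n\to\pm\infty$ by the
Riemann--Lebesgue lemma, and hence in $L^p(\Delta)$.
\end{proof}

\begin{thm}\label{dense}
Under the assumptions of Theorem \ref{main}, the subspace
$\{f_\psi:\psi\in L^\infty(E,m)\}$ is dense in $A^p(\om)$.
\end{thm}

\begin{proof}
Let $\ell$ as in \eqref{rep} annihilate all $f_\psi$. By \eqref{Phi}, we have
$\int|g|\Phi\,d\lambda_2<\infty$. So Fubini's theorem shows that the integral
$Vg$ converges absolutely $m$-almost everywhere on $\T$, that $Vg\in L^1(m)$,
and that
\[
0=\ell(f_\psi)=\int_E\psi\,Vg\,dm\qquad(\psi\in L^\infty(E,m)).
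\]
Hence $m(E\setminus Z(g))=0$.

Let $K$ be a component of $\om^*$, let $\Gamma\subset K$ be the given curve and
$G$ its interior. The connected set $1/\om=\Cinf\setminus\om^*$ contains
$\infty$ and misses $\Gamma$, so it misses $G$. Thus $\overline G\subset\om^*$,
whence $G\subset K^\circ$, and $g$ vanishes in $G$. Since
$\Gamma\cap\T\subset E$, Lemma \ref{unique} gives $Vg=0$ in $G$. The set
$K^\circ$ is connected, because it lies between a domain and its closure. By
the identity theorem, $Vg=0$ in $K^\circ$. As $K$ was arbitrary,
$\ell(\gamma(\alpha))=0$ for all $\alpha\in(\om^*)^\circ$, and Theorem
\ref{rational} shows that $\ell=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use the argument of Kitai's criterion. Given nonempty open sets
$U,W\subset A^p(\om)$, Theorem \ref{dense} provides $f_\psi\in U$ and
$f_\eta\in W$. By Lemma \ref{orbit},
\[
h_n:=f_\psi+f_{\zeta^{-n}\eta}\to f_\psi\qquad\text{and}\qquad
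T^nh_n=f_{\zeta^n\psi}+f_\eta\to f_\eta\qquad(n\to\infty).
\]
So $T^n(U)$ meets $W$ for all large $n$.

For the second assertion, the usual argument for $A^2(\D)$ (cf.\
\cite[Example 9.18]{GEP}) applies directly. Let $\D\subset\om$ and $p\ge2$. The
open set $W:=\{h\in A^p(\om):|h(0)|>1\}$ is nonempty, as it contains
$2\gamma(\alpha)$ for $\alpha\in(\om^*)^\circ$. Each $f\in A^p(\om)$ is square
integrable on $\D$, so its Taylor coefficients $a_n=(T^nf)(0)$ satisfy
\[
\sum_{n:\,T^nf\in W}\frac1{n+1}\le\sum_{n=0}^\infty\frac{|a_n|^2}{n+1}<\infty .
\]
Therefore $\{n:T^nf\in W\}$ has density zero.
\end{proof}

\begin{remark}
If $B\subset\T$ is a closed arc of positive length and $\om=\Cinf\setminus B$,
then $T$ is topologically mixing on $A^p(\om)$ for all $1\le p<\infty$. Indeed,
$E=\om^*$ is now an arc. Let $\ell$ as in \eqref{rep} annihilate all $f_\psi$.
As in the proof of Theorem \ref{dense}, the set $S:=E\setminus Z(g)$ is
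$m$-null. If $\dist(x,E)<\eps<\diam(E)/4$, then the circles about $x$ of radii
$\eps$ and $2\eps$ both meet $E$. They miss $S$ unless $x\in S+r\T$ with
$r\in\{\eps,2\eps\}$, and these two sets have area zero, being smooth images of
the null set $S\times\T\subset\T^2$. So Lemma \ref{hardy} gives \eqref{small}
for the single component $K_1=E$, and the rest of the proof of Theorem
\ref{rational} shows that $\ell=0$. Thus the $f_\psi$ are dense, and mixing
follows from Lemma \ref{orbit} as above.
\end{remark}

\end{document}
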